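\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dle}{\mathrel{\dot\le}}
\newcommand{\dge}{\mathrel{\dot\ge}}

\title{The Exact Diversity-Multiplexing Tradeoff of Opportunistic Relay Networks with Full or Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the diversity-multiplexing tradeoff (DMT) of opportunistic single-antenna networks in which sources and destinations, joined by an arbitrary bipartite traffic graph, share $N$ half-duplex relays. The results hold for every multiplexing gain $r$ and every number $K$ of feedback levels, and the converses cover all relaying protocols. For $N\ge2$ the relays add exactly $N\nu(1-r)^+$ to the DMT of the network without them, where $\nu$ is the matching number of the pairs that can be selected. For $N=1$ the DMT is the value of a finite-dimensional program, which we solve in closed form for every geometry studied by Abouelseoud and Nosratinia. This closes the gap that they left for the shared relay channel: with one relay, their genie-aided bound is not achievable at any $0<r<1$. For this channel $n+1$ feedback levels, where $n$ is the number of pairs, are as good as full channel knowledge when $r\ge1/2$. When $r<1/2$ no finite number of levels suffices, but the loss decays exponentially in $K$.
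\end{abstract}

\section{Introduction}

A fading network with many users can let the channel decide who communicates. This is the principle behind multiuser diversity~\cite{Knopp} and relay selection~\cite{Bletsas}. Abouelseoud and Nosratinia~\cite{AN} applied it to networks in which several source-destination pairs share one half-duplex relay, and measured the result by the diversity-multiplexing tradeoff (DMT)~\cite{ZT}. They showed that compress-and-forward meets a genie-aided bound in the multiple access, broadcast, interference and $2\times2$ X-relay channels. For the shared relay channel with $n$ pairs they proved
\begin{equation}\label{eq:genie}
d(r)\le(1-r/n)^++(2n-1)(1-r)^+ ,
\end{equation}
but none of their protocols attains this bound for $0<r<1$. They also left the DMT under finite-precision feedback open for several geometries.

More is known when there is only one pair. Dynamic decode-and-forward (DDF)~\cite{Azarian} and compress-and-forward~\cite{Yuksel} were followed by quantize-map-and-forward (QMF)~\cite{ADT}. Pawar, Avestimehr and Tse~\cite{Pawar} used QMF to attain $(N+1)(1-r)$ with $N$ relays that do not hear one another. Relays that do hear one another were treated in~\cite{Gharan,Sreeram} for networks without a direct link, and a single multi-antenna relay in~\cite{Karmakar}. Kim, Caire and Skoglund~\cite{Kim} studied decode-and-forward with quantized feedback. Closest to our single-relay analysis is the work of Kolte, \"Ozg\"ur and Diggavi~\cite{Kolte}. They found the DMT of a relay channel with a weak direct link when the relay knows only its incoming gain, and showed that global channel state information (CSI) does better in part of the range.

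Two obstacles separate these results from a solution of the opportunistic problem.
\begin{enumerate}
\item The alternatives among which the network selects have links in common. One therefore needs the diversity of a relayed pair \emph{conditioned} on its direct link and on the links between relays. An unconditional DMT does not give this.
\item With one relay, the best listening time depends on gains that the relay cannot observe. A feedback message must then name the user and also carry information about the listening time.
\end{enumerate}
We overcome both and obtain the following results.
\begin{itemize}
\item With $N\ge2$ relays, one fixed cyclic schedule attains the genie-aided bound for every traffic graph, whatever the links between the relays (Theorem~\ref{thm:multi}).
\item With one relay, the DMT of every such network is given by an explicit program, for full CSI and for any number of feedback levels (Theorem~\ref{thm:single}).
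\item If one pair is served at a time, the graph has $|E|$ edges and matching number $\nu$, and $K$ feedback levels are available, then the DMT is $\big(\min(K,|E|)+N\min(K,\nu)\big)(1-r)^+$ for all $N\ge1$ (Theorem~\ref{thm:graph}). The four optimality results of~\cite{AN} listed above are special cases.
\item The DMT of the shared relay channel is found in closed form for all $n$, $N$, $K$ and $r$ (Theorems~\ref{thm:src} and~\ref{thm:fb}). With full CSI it is also found when the rate may be split arbitrarily among the users (Theorem~\ref{thm:split}).
\item The DMT of the gateway channel is found without fixing the durations of the two hops (Theorem~\ref{thm:gate}).
\end{itemize}

Section~\ref{sec:model} gives the model and Section~\ref{sec:basic} the tools. Sections~\ref{sec:multi} and~\ref{sec:single} treat general networks with several relays and with one relay. Sections~\ref{sec:graph}--\ref{sec:gate} evaluate the results for particular geometries, and Section~\ref{sec:concl} concludes.

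\section{System Model}\label{sec:model}

The traffic is described by a bipartite graph with edge set $E$, where $e=(i,j)\in E$ means that source $i$ has data for destination $j$. The pairs in a subset $E_0\subseteq E$ have a direct link with gain $h_e$, and $h_e=0$ for the others. There are $N\ge1$ half-duplex relays. The gain from source $i$ to relay $l$ is $f_{il}$, and the gain from relay $l$ to destination $j$ is $g_{lj}$. The gains $h_e$ $(e\in E_0)$, $f_{il}$ and $g_{lj}$ are independent and $\mathcal{CN}(0,1)$. The gains between relays are independent of these and otherwise arbitrary; they may be zero.

Every node has one antenna and every noise is $\mathcal{CN}(0,1)$. The gains are constant during a transmission interval. For each channel realization, each node has average power at most $\rho$ over the interval. The total rate in an interval is $R=r\log\rho$ with $r>0$, and logarithms are to base~2.

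\begin{definition}
In each interval the network uses one \emph{mode}, of one of two kinds.
\begin{itemize}
\item In the \emph{relayed mode} $e=(i,j)\in E$, source $i$ sends at rate $R$ to destination $j$ and the other sources are silent. The relays may follow any causal strategy. They may stay silent, and they may choose when to listen on the basis of what they have heard.
\item A \emph{parallel mode} is a probability vector $p$ on $E_0$. The relays are silent and link $e$ carries rate $p_eR$. The admissible vectors form a compact set $\cF$, possibly empty. The links in the support of any $p\in\cF$ do not interfere with one another.
\end{itemize}
\end{definition}

The networks of~\cite{AN} have $N=1$. The graph is a star for the multiple access and broadcast relay channels, a perfect matching for the interference relay channel, and complete for the X-relay channel. In these cases $E_0=E$ and $\cF=\emptyset$. The shared relay channel is a perfect matching with $n$ edges, $E_0=E$ and $\cF=\{(1/n,\dots,1/n)\}$. The gateway channel is a perfect matching with $E_0=\emptyset$.

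\begin{definition}
Under \emph{full CSI}, all nodes know all gains and every mode is available. Under \emph{$K$-level feedback}, a list $(m_1,\dots,m_K)$ of modes is fixed independently of $\rho$, with repetitions allowed. A selector sees the gains and broadcasts an index $k$, and mode $m_k$ is used. The sources know only $k$. The relays know $k$ and the gains of the links into the relays. The destinations know all gains.
\end{definition}

Let $P_e(\rho)$ be the probability that some active stream is decoded incorrectly, minimized (as an infimum) over block lengths, codes and selection rules. The DMT is $-\lim_{\rho\to\infty}\log P_e(\rho)/\log\rho$; the proofs show that the limit exists. We write $d_\infty(r)$ for the DMT under full CSI, and $d_K(r)$ for the supremum of the DMT over lists of length $K$. As in~\cite{AN}, $r$ is the sum multiplexing gain. In the geometries above, permuting the user labels from one interval to the next gives all users the same share. The symbols $\dle$ and $\dge$ compare exponents of $\rho$.

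\section{Basic Results for DMT Analysis}\label{sec:basic}

The \emph{level} of a gain $h$ is $\log(1+\rho|h|^2)/\log\rho$. If $h\sim\mathcal{CN}(0,1)$, its level is at most $s$ with probability $1-\exp(-(\rho^s-1)/\rho)$. Hence, for $s\in[0,1]$ and $\rho^\eps\ge2$,
\begin{equation}\label{eq:level}
\tfrac12\rho^{s-1}\le\prob(\text{level}\le s+\eps)\le\rho^{s+\eps-1}.
\end{equation}
Accordingly, the \emph{cost} of a vector $s\in[0,1]^\Lambda$ of levels is $J(s)=\sum_i(1-s_i)$.

\begin{lemma}\label{lem:round}
Let $1/\eps$ be an integer. Replace the level of each of $\Lambda$ independent $\mathcal{CN}(0,1)$ gains by the largest element of $\{0,\eps,\dots,1\}$ that does not exceed it. The rounded vector lies in a set $B\subseteq[0,1]^\Lambda$ with probability $\dle\rho^{\Lambda\eps-\inf_BJ}$.
\end{lemma}
\begin{proof}
There are finitely many grid points. A coordinate equals $s$ with probability at most $\rho^{s+\eps-1}$, by~\eqref{eq:level} if $s<1$ and trivially if $s=1$.
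\end{proof}

A \emph{schedule} divides the interval into slots of rational relative lengths $t_\sigma$ and specifies which relays transmit in each slot; the others listen. Fix a relayed mode and a set $\Omega$ of relays. Let $H_\sigma$ be the matrix of gains from the source and the transmitting relays in $\Omega$ to the destination and the listening relays outside $\Omega$. Put
\[
I_\Omega=\sum_\sigma t_\sigma\log\det(I+\rho H_\sigma H_\sigma^\dagger).
\]
We use the following published coding theorem. It is proved in~\cite[Sec.~VIII]{ADT} and applied to fading channels in~\cite[Sec.~IV]{Pawar}. The use of one source codebook for several schedules is described in~\cite{Nagpal}.

\begin{lemma}[QMF]\label{lem:qmf}
For each finite set of schedules there is a constant $\kappa$, independent of $\rho$ and of the gains, with the following property. For each $\rho$ and $R$ there are random codes of increasing block length in which no encoder depends on the gains and the source codebook does not depend on the schedule. If the destination knows the gains and the schedule, the error probability tends to zero whenever $\min_\Omega I_\Omega>R+\kappa$.
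\end{lemma}

We say that a relayed mode \emph{works} if $\min_\Omega I_\Omega>R+\kappa$, and that a parallel mode works if each active link has capacity above its rate. By dominated convergence, $P_e(\rho)$ is at most the probability that the selected mode does not work.

For the converses, define
\begin{align}
\phi(a,b,c,t)&=a+\min\{t(b-a)^+,(1-t)(c-a)^+\}\nonumber\\
&=\min\{t\max(a,b)+(1-t)a,\ ta+(1-t)\max(a,c)\}.\label{eq:phi}
\end{align}
This function is nondecreasing and homogeneous of degree one in $(a,b,c)$, and it increases by $\eps$ when $a,b,c$ all do. For $a,b,c\in[0,1]$ it is $1$-Lipschitz in $t$.

\begin{lemma}\label{lem:cut}
Fix the gains and the selected mode. In a relayed mode $e=(i,j)$, let $a,b_l,c_l$ be the levels of $h_e,f_{il},g_{lj}$. For $\rho\ge\rho_0(\eps,r,N)$, every code has error probability at least $\eps/(2r)$ in each of the following cases.
\begin{enumerate}
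\item[(a)] The mode is relayed, and $\max(a,b_1,\dots,b_N)\le r-\eps$ or $\max(a,c_1,\dots,c_N)\le r-\eps$.
\item[(b)] The mode is relayed, $N=1$, and $\phi(a,b_1,c_1,t)\le r-\eps$, where $t$ is the expected fraction of time for which the relay listens.
\item[(c)] The mode is $p\in\cF$, and some link $e$ has level at most $rp_e-\eps$.
\end{enumerate}
Under $K$-level feedback, the fraction $t$ in (b) depends only on the index $k$ and the source-relay gains.
\end{lemma}
\begin{proof}
This is the cut-set bound with random listening times, as in~\cite{Ozgur,Kolte}. The details are in Appendix~\ref{app:cut}.
\end{proof}

\section{Networks with Several Relays}\label{sec:multi}

Let $\cM$ be a set of modes, either finite or equal to $E\cup\cF$. Let $\nu(\cM)$ be the size of a largest matching in $\cM\cap E$. A vector $a\in[0,1]^{E_0}$, extended by zero to $E$, \emph{blocks} $\cM$ at rate $r$ if $a_e<r$ for every $e\in\cM\cap E$, and every $p\in\cM\cap\cF$ has a link with $a_e<rp_e$. Define
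\[
d_0(\cM,r)=\inf\{J(a):a\text{ blocks }\cM\text{ at rate }r\}.
\]
This is the outage exponent of the network with the relays removed.

\begin{theorem}\label{thm:multi}
Let $N\ge2$. The DMT of a list whose entries form the set $\cM$ is
\begin{equation}\label{eq:multi}
d_0(\cM,r)+N\nu(\cM)(1-r)^+ .
\end{equation}
Thus $d_K(r)$ is the supremum of~\eqref{eq:multi} over $|\cM|\le K$. Under full CSI, $d_\infty(r)$ equals~\eqref{eq:multi} with $\cM=E\cup\cF$. For $N=1$ the same expressions are upper bounds.
\end{theorem}

The proof occupies the rest of this section.

\subsection{DMT Upper Bound}

Let $a$ block $\cM$. By compactness, for all small $\eps\in(0,r/2)$ we have $a_e\le r-2\eps$ on $\cM\cap E$ and $\max_e(rp_e-a_e)\ge2\eps$ on $\cM\cap\cF$. By K\H{o}nig's theorem, the edges of $\cM\cap E$ are covered by a set $C$ of $\nu(\cM)$ vertices.

Consider the event that each direct link $e$ has level at most $a_e+\eps$ and that the $N$ relay links at each vertex of $C$ have level at most $r-\eps$. By~\eqref{eq:level} its probability is
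\[
\dge\rho^{-J(a)-N\nu(\cM)(1-r+2\eps)^+}.
\]
On this event Lemma~\ref{lem:cut}(a) or (c) applies to every mode in $\cM$. Letting $\eps\to0$ and taking the infimum over $a$ shows that~\eqref{eq:multi} is an upper bound for every $N\ge1$.

\subsection{Achievable DMT}

We use $N$ equal slots. In slot $l$, relay $l+1$ (modulo $N$) is the only relay that transmits. Relays also take turns in this way in the amplify-and-forward schemes of~\cite{Yang,Gharan,Sreeram}. The next lemma shows that with QMF the resulting diversity survives conditioning on all other links.

\begin{lemma}\label{lem:key}
Let $N\ge2$ and $\eta=(1+\ln(1+\rho))/\rho$. Conditioned on any values of the direct gains and the gains between relays, a given relayed mode does not work with probability at most $(2^{\kappa+1}\rho^r\eta)^N$.
\end{lemma}
\begin{proof}
For $f\sim\mathcal{CN}(0,1)$ and any $\zeta\in\mathbb C$,
\begin{equation}\label{eq:eta}
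\E\,\frac1{1+\rho|f-\zeta|^2}\le\int_0^1\frac{ds}{1+\rho s}+\frac1\rho=\eta .
\end{equation}
Here we bounded the density by $1/\pi$ on $|f-\zeta|\le1$, and the integrand by $1/\rho$ elsewhere.

Fix the mode $e=(i,j)$ and a set $\Omega$. Write $h=h_e$, $f_l=f_{il}$ and $g_l=g_{lj}$. Relay $l$ listens in slot $l$, because $N\ge2$. In that slot keep only the rows of the channel matrix that belong to the destination and, if $l\notin\Omega$, to relay $l$. Deleting rows cannot increase $\det(I+\rho HH^\dagger)$. If $D_l$ denotes the resulting determinant, then $2^{NI_\Omega}\ge\prod_lD_l$.

Among the $f$'s and $g$'s, $D_l$ involves $f_l$ if $l\notin\Omega$, involves $g_{l+1}$ if $l+1\in\Omega$, and involves no others. Let $n_l\in\{0,1,2\}$ be the number involved. Then $\sum_ln_l=N$, and the $D_l$ are conditionally independent. We claim that
\begin{equation}\label{eq:slot}
\E[1/D_l]\le\eta^{n_l}.
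\end{equation}
For $n_l=0$ this holds because $D_l\ge1$. For $n_l=1$ it follows from~\eqref{eq:eta}, since $D_l\ge1+\rho|f_l|^2$ or $D_l\ge1+\rho|g_{l+1}|^2$. For $n_l=2$ the matrix is
$\left(\begin{smallmatrix}h&g\\ f&\gamma\end{smallmatrix}\right)$,
where $f=f_l$, $g=g_{l+1}$, and $\gamma$ is the gain from relay $l+1$ to relay $l$. Therefore
\[
D_l\ge1+\rho|g|^2+\rho|f|^2+\rho^2|fg-h\gamma|^2 .
\]
The last two terms form a nonnegative quadratic in $f$ with leading coefficient $\rho(1+\rho|g|^2)$. Completing the square gives
\[
D_l\ge(1+\rho|g|^2)(1+\rho|f-\zeta|^2),
\]
where $\zeta$ does not depend on $f$. Applying~\eqref{eq:eta} first to $f$ and then to $g$ proves~\eqref{eq:slot}.

By Markov's inequality, $\prob(I_\Omega\le R+\kappa)\le2^{N(R+\kappa)}\eta^N$. Summing over the $2^N$ sets $\Omega$ completes the proof.
\end{proof}

The selector chooses a mode that works, if there is one. Round the direct levels as in Lemma~\ref{lem:round}. Suppose that the rounded vector does not block $\cM$ at rate $r+\eps$. Then either some parallel mode works, or some $e\in\cM\cap E$ has direct level at least $r+\eps$. In the second case mode $e$ works for large $\rho$, since $I_\Omega\ge\log(1+\rho|h_e|^2)$ for every $\Omega$. Only finitely many parallel modes are needed here, at most one for each grid point.

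Now condition on the direct gains and the gains between relays, and take a largest matching in $\cM\cap E$. Its modes use disjoint sets of $f$'s and $g$'s, so they are conditionally independent. Lemmas~\ref{lem:round} and~\ref{lem:key} give
\[
P_e(\rho)\dle\rho^{|E_0|\eps-d_0(\cM,r+\eps)}\,\rho^{-N\nu(\cM)(1-r)^+}.
\]
If $a$ blocks $\cM$ at rate $r+\eps$, then $ar/(r+\eps)$ blocks it at rate $r$. Hence $d_0(\cM,r+\eps)\ge d_0(\cM,r)-|E_0|\eps/r$. Letting $\eps\to0$ proves Theorem~\ref{thm:multi}.\hfill$\square$

\begin{remark}
For one pair, Theorem~\ref{thm:multi} gives $(N+1)(1-r)^+$. This is the result of~\cite{Pawar} without the assumption that the relays are isolated. That assumption makes $\gamma=0$, so that the $2\times2$ matrix above is triangular and no cancellation can occur in its determinant.
\end{remark}

\begin{remark}
One cannot expect a simple formula for $d_0$ when $\cF$ is arbitrary. Let $E=E_0$ be a matching with $n$ edges and let $\Gamma$ be any graph with vertex set $E$. Allow two pairs to split the rate equally when they are adjacent in $\Gamma$. For $r<1$ we then have $d_0=n(1-r)+r\tau/2$, where $\tau$ is the size of a smallest vertex cover of $\Gamma$.
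\end{remark}

\section{Networks with One Relay}\label{sec:single}

Let $N=1$. A \emph{state} is a vector $(a,b,c)$ with entries in $[0,1]$. It has one entry $a_e$ for each $e\in E_0$, one entry $b_i$ for each source-relay link, and one entry $c_j$ for each relay-destination link. We set $a_e=0$ for $e\notin E_0$, at no cost. In a given state, the relayed mode $e=(i,j)$ \emph{fails} with listening fraction $t$ if $\phi(a_e,b_i,c_j,t)<r$. The parallel mode $p$ \emph{fails}, whatever $t$ is, if $a_e<rp_e$ for some $e$.

\begin{theorem}\label{thm:single}
For $N=1$,
\begin{equation}\label{eq:full}
d_\infty(r)=\inf\{J(a,b,c):\text{every mode fails with every }t\in[0,1]\}.
\end{equation}
The DMT of the list $(m_1,\dots,m_K)$ is
\begin{equation}\label{eq:list}
\inf_b\ \sup_{t\in[0,1]^K}\ \inf_{a,c}\,\{J(a,b,c):m_k\text{ fails with }t_k\text{ for all }k\}.
\end{equation}
\end{theorem}
\begin{proof}
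See Appendix~\ref{app:single}. The order of the three operations in~\eqref{eq:list} expresses that the relay sees $b$ but not $a$ or $c$. For one pair and $K=1$ this is the approach of~\cite{Kolte}.
\end{proof}

To evaluate these programs, consider one pair with levels $a,b,c$, and let $0<r<1$. Put
\[
x=\frac{r-a}{1-r},\qquad y=\frac{b-r}{1-r},\qquad z=\frac{c-r}{1-r},\qquad w=\frac r{1-r}.
\]
Then $x\le w$ and $y,z\le1$. The three links cost $(1-r)$ times $1+x$, $1-y$ and $1-z$, respectively. The pair can fail only if $x>0$. In that case it fails with $t=0$ and $t=1$. For other $t$, with $\theta=t/(1-t)$, it avoids failure exactly when
\begin{equation}\label{eq:theta}
\theta y\ge x\quad\text{and}\quad z\ge\theta x .
\end{equation}
Thus it fails with every $t$ if and only if $x>0$ and $y^+z^+<x^2$. Since $(1-y^+)(1-z^+)\ge0$, we also have
\begin{equation}\label{eq:yz}
(1-y)+(1-z)\ge1-y^+z^+ .
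\end{equation}
For a given $x>0$, the infimum cost of relay links that make the pair fail with every $t$ is therefore
\begin{equation}\label{eq:relaycost}
(1-r)(1-x^2)^+ ,
\end{equation}
and it is approached with $y=1$ and $z\uparrow\min(x^2,1)$. Including the direct link, the cost is
\begin{equation}\label{eq:psi}
(1-r)\big(2+\psi(x)\big),\qquad\psi(x)=x-\min(x^2,1).
\end{equation}
The function $\psi$ is concave on $[0,1]$, vanishes at $0$ and $1$, and equals $x-1$ for $x\ge1$.

\section{Opportunistic Multiple Access, Broadcast, Interference and X-Relay Channels}\label{sec:graph}

\begin{theorem}\label{thm:graph}
Let $E_0=E$ and $\cF=\emptyset$, and let $\nu$ be the matching number of the traffic graph. For all $N\ge1$ and $1\le K\le\infty$,
\[
d_K(r)=\big(\min(K,|E|)+N\min(K,\nu)\big)(1-r)^+ .
\]
\end{theorem}
\begin{proof}
Here $d_0(\cM,r)=|\cM|(1-r)^+$. Taking the edges of a largest matching first maximizes $|\cM|$ and $\nu(\cM)$ simultaneously. Theorem~\ref{thm:multi} therefore gives the result for $N\ge2$ and the upper bound for $N=1$.

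For $N=1$ and $r<1$, take every $t_k=1/2$ in~\eqref{eq:list}. A failing mode $e=(i,j)$ has $a_e<r$ and $a_e+\min(b_i,c_j)<2r$. Each edge of the matching then costs at least $2(1-r)$ on its own three links. Each other listed edge costs at least $1-r$ on its direct link.
\end{proof}

With $n$ users, the coefficient of $(1-r)^+$ is thus $n+N$ for the multiple access and broadcast relay channels, $n(N+1)$ for the interference relay channel, and $n(n+N)$ for the $n\times n$ X-relay channel. For $r<1$, exactly $|E|$ feedback levels are needed to reach these values.

\begin{remark}
The selector needs to know only which entries of the list work. A destination can check this for its own entries, because it must know the relevant gains in order to decode. In Theorem~\ref{thm:graph}, one bit per pair is therefore enough to form the index.
\end{remark}

\section{Opportunistic Shared Relay Channel}\label{sec:src}

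Let there be $n\ge2$ pairs. For $r\ge1$ the DMT is $(1-r/n)^+$ for all $N$ and $K$. The parallel mode alone achieves this value, and Theorem~\ref{thm:multi} shows that it cannot be exceeded. In the next two subsections we therefore assume $0<r<1$. Put
\[
u=\Big(1-\frac1n\Big)w .
\]
The parallel mode fails exactly when some pair has $a<r/n$, that is, $x>u$. We call such a pair \emph{weak}.

\subsection{Full CSI}

\begin{theorem}\label{thm:src}
For $N\ge2$,
\[
d_\infty(r)=1-\frac rn+\big(n(N+1)-1\big)(1-r).
\]
For $N=1$, $d_\infty(r)=2n(1-r)+\Delta(r)$, where
\begin{equation}\label{eq:Delta}
\Delta(r)=\begin{cases}
\dfrac{(n-1)\,r\,\big(n-(2n-1)r\big)}{n^2(1-r)},&0<r\le\dfrac n{3n-1},\\[3mm]
\dfrac{r(1-2r)}{1-r},&\dfrac n{3n-1}\le r\le\dfrac12,\\[3mm]
0,&\dfrac12\le r\le\dfrac n{2n-1},\\[3mm]
\dfrac{(2n-1)r}n-1,&\dfrac n{2n-1}\le r<1 .
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
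A blocking vector has all $a_e<r$ and some $a_e<r/n$. So $d_0=1-r/n+(n-1)(1-r)$, and Theorem~\ref{thm:multi} settles $N\ge2$.

For $N=1$, every pair in~\eqref{eq:full} must fail with every $t$, and one pair must be weak. The pairs have disjoint links. By~\eqref{eq:psi}, the other pairs are cheapest as $x\downarrow0$, so
\begin{equation}\label{eq:minpsi}
d_\infty(r)=(1-r)\Big(2n+\min_{u\le x\le w}\psi(x)\Big).
\end{equation}
If $r\le1/2$, then $w\le1$ and the minimum is at an endpoint. It is $u(1-u)$ when $u+w\le1$, that is, when $r\le n/(3n-1)$, and it is $w(1-w)$ otherwise. If $r\ge1/2$, then $w\ge1$ and the minimum is $(u-1)^+$. Finally, $u\le1$ exactly when $r\le n/(2n-1)$. Substitution gives~\eqref{eq:Delta}.
\end{proof}

The bound~\eqref{eq:genie} equals $(1-r)(2n+u)$, and $\psi(u)<u$. With one relay it is therefore not achievable at any $0<r<1$. With two or more relays the corresponding genie-aided bound is achieved at every $r$.

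\subsection{Limited Feedback}

For $N\ge2$, Theorem~\ref{thm:multi} gives $d_K=d_\infty$ when $K>n$. When $K\le n$, comparing the lists with and without the parallel mode gives
\[
d_K(r)=\max\Big\{K(N+1)(1-r),\ 1-\frac rn+\big((K-1)(N+1)-1\big)^+(1-r)\Big\}.
\]

With one relay it pays to list a pair several times, each time with a different listening fraction. For $r<1/2$ put $\lambda_\infty=\min(u,1-w)$, which is less than $1/2$. For $q\ge1$, let $\lambda_q\in(0,\lambda_\infty)$ be the solution of
\begin{equation}\label{eq:root}
\frac{(u-\lambda)(1-w-\lambda)}{(w-\lambda)(1-u-\lambda)}=\Big(\frac\lambda{1-\lambda}\Big)^q .
\end{equation}
On $[0,\lambda_\infty]$ the left side decreases strictly to zero and the right side increases from zero. The solution is therefore unique, and it increases with $q$. Define
\[
L_q=\begin{cases}\lambda_q(1-\lambda_q),&r<1/2,\\ (u-1)^+,&r\ge1/2 .\end{cases}
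\]

\begin{theorem}\label{thm:fb}
For $N=1$,
\[
d_K(r)=\begin{cases}
\max\big\{2K(1-r),\ 2(K-2)^+(1-r)+1-r/n\big\},&K\le n,\\[1mm]
(1-r)(2n+L_q),\quad q=\lfloor(K-1)/n\rfloor,&K>n .
\end{cases}
\]
\end{theorem}

The proof rests on the following statement about one pair. The case $q=1$ corresponds to~\cite[Theorem~1]{Kolte}, with a direct link of exponent $r/n$.

\begin{lemma}\label{lem:pair}
Let one pair have $q$ listening fractions at its disposal.
\begin{enumerate}
\item[(a)] The fractions can be chosen as functions of $b$ so that any state in which all of them fail costs at least $2(1-r)$, and at least $(2+L_q)(1-r)$ if the pair is weak.
\item[(b)] Let $b=1$ and $\delta>0$. For any $q$ fractions there is a state in which the pair is weak, all the fractions fail, and the cost is at most $(2+L_q)(1-r)+\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:pair}.
\end{proof}

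\begin{proof}[Proof of Theorem~\ref{thm:fb}]
Consider a list with $m$ distinct relayed modes. If it omits the parallel mode, its DMT is $2m(1-r)$, by the proof of Theorem~\ref{thm:graph}. If it contains only the parallel mode, its DMT is $1-r/n=(1-r)(1+u)$. Otherwise let $q$ be the smallest multiplicity of a listed pair. We claim that~\eqref{eq:list} equals $(1-r)(2m+L_q)$.

For the lower bound, choose $q$ of the fractions of each listed pair by Lemma~\ref{lem:pair}(a). If the whole list fails, each listed pair costs at least $2(1-r)$, and some pair is weak. A weak listed pair costs at least $(2+L_q)(1-r)$. A weak unlisted pair adds at least $(1-r)(1+u)\ge(1-r)L_q$.

For the upper bound, take all $b_i=1$ and apply Lemma~\ref{lem:pair}(b) to a pair of multiplicity $q$. For the other listed pairs take $a=c$ just below $r$. These pairs then fail with every $t$, each at a cost arbitrarily close to $2(1-r)$. For the unlisted pairs take $a=c=1$. This proves the claim.

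It remains to optimize subject to $m\le n$ and $mq\le K-1$. Either $L_q<1/4$ for all $q$, or $L_q$ does not depend on $q$. So it is best to maximize $m$ first and $q$ second. For $K>n$ this gives $(1-r)(2n+L_q)$, which is at least the DMT of the other two kinds of list. For $K\le n$ the candidates, divided by $1-r$, are $2K$, $1+u$ and, if $K\ge2$, $2(K-1)+L_1$. If $u\ge1$, the last equals $2(K-2)+1+u$. If $u<1$, it and $2(K-2)^++1+u$ are both less than $2K$. This gives the stated maximum.
\end{proof}

\begin{corollary}
Let $N=1$, $K>n$ and $q=\lfloor(K-1)/n\rfloor$. If $r\ge1/2$, then $d_K(r)=d_\infty(r)$. If $0<r<1/2$, then
\[
0<d_\infty(r)-d_K(r)\le(1-1/n)^{q/2}.
\]
\end{corollary}
\begin{proof}
The first statement follows from~\eqref{eq:minpsi}. For $r<1/2$ the minimum in~\eqref{eq:minpsi} is $\lambda_\infty(1-\lambda_\infty)$, so the difference lies in $(0,\lambda_\infty-\lambda_q]$. Since $nu+(n-1)(1-w)=n-1$, we have $\lambda_\infty\le(n-1)/(2n-1)$. By~\eqref{eq:root},
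\[
(\lambda_\infty-\lambda_q)^2\le(u-\lambda_q)(1-w-\lambda_q)\le\Big(\frac{\lambda_q}{1-\lambda_q}\Big)^q\le\Big(1-\frac1n\Big)^q.\qedhere
\]
\end{proof}

\begin{remark}
The achievable curves of~\cite{AN} are for $n=2$. For $r<1/2$ the best of them is that of DDF~\cite[Theorem~4]{AN}. It equals our $d_3$, and it is strictly below $d_K$ for every $K\ge5$. At $r=2/5$, for example, $d_3=37/15$, $d_5=5/2$ and $d_\infty=38/15$, while~\eqref{eq:genie} gives $13/5$. For $r\ge1/2$, our $d_\infty$ agrees with the sum of the three exponents computed for compress-and-forward in~\cite[App.~G]{AN}. On $2/3<r<1$ it exceeds the curve $\max\{4(1-r),1-r/2\}$ that the main text of~\cite{AN} reports as the best for that protocol.
\end{remark}

\subsection{Arbitrary Rate Splitting}

The definition of opportunistic communication in~\cite{AN} allows any subset of the pairs to use their direct links at the same time, with any rates. We now admit all of these modes, and again consider all $r>0$.

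\begin{theorem}\label{thm:split}
Let $\cF$ consist of all probability vectors on the $n$ pairs. For $N\ge2$, $d_\infty(r)=(n-r)^++nN(1-r)^+$. For $N=1$,
\[
d_\infty(r)=\begin{cases}
2n(1-r)+(n-1)\dfrac{r(1-2r)}{1-r},&r\le1/2,\\[2mm]
\max\{2n(1-r),\,(n-r)^+\},&r\ge1/2 .
\end{cases}
\]
\end{theorem}
\begin{proof}
All parallel modes fail if and only if $\sum_ea_e<r$. Hence $d_0=(n-r)^+$, which settles $N\ge2$. It also settles $N=1$ with $r\ge1$, because~\eqref{eq:full} is at least $d_0$ and~\eqref{eq:multi} is an upper bound.

For $N=1$ and $r<1$ we must minimize the sum of the costs~\eqref{eq:psi} over the simplex $a\ge0$, $\sum_ea_e\le r$. If $r\le1/2$, the sum is concave, so it is minimized at a vertex. The best vertex has one pair with $x=0$ and $n-1$ pairs with $x=w$, which gives the first line.

If $r\ge1/2$, the cost of a pair is at least $\max\{2(1-r),1-a\}$, so the sum is at least $\max\{2n(1-r),n-r\}$. For $a\le2r-1$ we have $x\ge1$, and the cost is exactly $1-a$. The choice $a_e=\min(r/n,2r-1)$ for all $e$ therefore gives equality.
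\end{proof}

\section{The Gateway Channel}\label{sec:gate}

With one relay and hops of equal duration, the gateway channel with $n$ pairs has DMT $n(1-2r)^+$~\cite{AN}. For one pair, DDF is known to be optimal and to do better~\cite{Gunduz}. The general answer is as follows.

\begin{theorem}\label{thm:gate}
For the gateway channel, $0<r<1$ and $1\le K\le\infty$,
\[
d_K(r)=\min(K,n)\cdot\begin{cases}(1-2r)^+/(1-r),&N=1,\\ N(1-r),&N\ge2 .\end{cases}
\]
For $r\ge1$ the DMT is zero.
\end{theorem}
\begin{proof}
Since $d_0=0$, Theorem~\ref{thm:multi} covers $N\ge2$ and $r\ge1$. Let $N=1$ and $r<1$, so that every pair has $x=w$. By~\eqref{eq:relaycost}, each listed pair can be made to fail with every $t$ at a cost arbitrarily close to $(1-r)(1-w^2)^+=(1-2r)^+/(1-r)$. Conversely, the choice $\theta=w/y$ for $y>0$ depends only on $b$. By~\eqref{eq:theta} it fails only if $y^+z^+<w^2$. Theorem~\ref{thm:single} now gives the result, since at most $\min(K,n)$ pairs can be listed.
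\end{proof}

\section{Conclusion}\label{sec:concl}

We have found the DMT of opportunistic networks with shared half-duplex relays for every traffic graph, number of relays, number of feedback levels and multiplexing gain. With two or more relays the half-duplex constraint costs nothing, and feedback is needed only to name the mode. With one relay the same is true when every pair has a direct link and one pair is served at a time. It is not true of the shared relay channel or the gateway channel, whose exact tradeoffs we have computed.

The results assume single antennas and relays that are linked to all terminals. They limit the size of the broadcast index, but not the precision with which the gains are measured. Multi-antenna terminals, and selectors that see only a separately quantized value of each gain, are not covered.

\appendices

\section{Cut-Set Bounds with Random Listening Times}\label{app:cut}

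We prove Lemma~\ref{lem:cut}. Consider a relayed mode with message $W$ and block length $T$. Let $Y^T$ be the output at the destination. Let $Q_\tau$ be the set of relays that listen at time $\tau$, and let $t_\omega=T^{-1}\sum_\tau\prob(Q_\tau=\omega)$. Let $G_\omega$ be the sum of the squared magnitudes of the gains from the source to the destination and to the relays in $\omega$. Let $G'_\omega$ be the corresponding sum for the gains to the destination from the source and from the relays outside $\omega$.

For the cut at the source, give the destination the outputs and any private randomness of the relays. Given the past, $Q_\tau$ and the relay inputs are known, so the relay signals can be subtracted. The $\tau$th term in the chain rule for the mutual information is then at most $\E\log(1+P_\tau(Q_\tau)G_{Q_\tau})$. Here $P_\tau(\omega)$ is the source power at time $\tau$ conditioned on $Q_\tau=\omega$.

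For the cut at the destination, let $\mathbf X_\tau$ be the vector of all inputs. Then
\[
I(W;Y^T)\le\sum_\tau I(\mathbf X_\tau;Y_\tau)\le\sum_\tau\big(N+I(\mathbf X_\tau;Y_\tau\mid Q_\tau)\big).
\]
By the Cauchy--Schwarz inequality, the last mutual information is at most $\E\log(1+P'_\tau(Q_\tau)G'_{Q_\tau})$, where $P'_\tau(\omega)$ is the conditional total power of all transmitters.

In both bounds, group the terms by $\omega$. The average power within a group is at most $(N+1)\rho/t_\omega$. By concavity, the group contributes, per channel use, at most
\[
t_\omega\log\Big(1+\frac{(N+1)\rho G_\omega}{t_\omega}\Big)\le t_\omega\log(1+\rho G_\omega)+t_\omega\log\frac{N+1}{t_\omega},
\]
or the same with $G'_\omega$. The last terms sum to at most $N+\log(N+1)$. Also, $\log(1+\rho G_\omega)$ is at most $\log(N+1)$ plus $\log\rho$ times the largest level among the gains in $G_\omega$, and likewise for $G'_\omega$.

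In cases (a) and (b) we conclude that $I(W;Y^T)\le T\big((r-\eps)\log\rho+\kappa'\big)$, where $\kappa'$ depends only on $N$. Fano's inequality bounds the error probability below by $(\eps\log\rho-\kappa'-1)/(r\log\rho)$, which is at least $\eps/(2r)$ for large $\rho$. Case (c) is Fano's inequality for a single link.

Finally, let $N=1$ with $K$-level feedback. The source signal depends only on $W$ and $k$. The observations and decisions of the relay depend only on this signal, on $k$, on the source-relay gains, and on the relay's own noise and randomness. So $t$ is determined by $k$ and the source-relay gains.\hfill$\square$

\section{DMT of Networks with One Relay}\label{app:single}

We prove Theorem~\ref{thm:single}. Let $V(r)$ denote~\eqref{eq:full} or~\eqref{eq:list}, as appropriate, and let $\Lambda$ be the number of entries of a state.

\emph{Continuity.} Clearly $V$ is nonincreasing. Let $r'<r$ and multiply a state by $r'/r$. By homogeneity, whatever failed at rate $r$ now fails at rate $r'$, with the same fractions. The cost rises by at most $\Lambda(1-r'/r)$. Hence $V(r')\le V(r)+\Lambda(1-r'/r)$ in both cases, and $V$ is continuous.

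\emph{Achievability.} Round all levels as in Lemma~\ref{lem:round}. Consider first a list. For each grid vector $b$, choose $t(b)$ so that the inner infimum in~\eqref{eq:list}, at rate $r+2\eps$, is at least $V(r+2\eps)-\eps$. The selector announces an index $k$ for which $m_k$ does not fail with $t_k(b)$ at rate $r+2\eps$ in the rounded state, if there is one. The relay knows $k$ and $b$, and listens for a fixed rational fraction within $\eps$ of $t_k(b)$. Only finitely many schedules occur.

If the selected mode is relayed, then at the true levels and the rational fraction we have $\phi\ge r+\eps$. By~\eqref{eq:phi}, both cuts satisfy $I_\Omega\ge\phi\log\rho$, so the mode works for large $\rho$. A selected parallel mode also works. If no index qualifies, the rounded state costs at least $V(r+2\eps)-\eps$. Lemma~\ref{lem:round} gives
\[
P_e(\rho)\dle\rho^{(\Lambda+1)\eps-V(r+2\eps)} .
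\]
Under full CSI, assign to each grid state a mode and a fraction that do not fail at rate $r+2\eps$, when they exist. The same estimate follows. Now let $\eps\to0$.

\emph{Converse under full CSI.} Take a state in the set in~\eqref{eq:full}. Since $[0,1]$ and $\cF$ are compact, there is an $\eps>0$ such that $\phi\le r-2\eps$ for all relayed modes and all $t$, and $\max_e(rp_e-a_e)\ge2\eps$ for all $p\in\cF$. By~\eqref{eq:level}, with probability $\dge\rho^{-J(a,b,c)}$ no level exceeds its entry in the state by more than $\eps$. On this event Lemma~\ref{lem:cut}(b) or (c) applies to every mode.

\emph{Converse for a list.} Fix $0<r'<r$ and $\delta>0$. Let $p_{\min}$ be the smallest positive entry of a parallel mode in the list, with $p_{\min}=1$ if there is none. Put $\eps=(r-r')p_{\min}/2$. Choose $b$ so that the supremum in~\eqref{eq:list}, at rate $r'$, is less than $V(r')+\delta$. With probability at least $2^{-\Lambda}\rho^{-J(b)}$, each source-relay level is at most $b_i+\eps$.

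Condition on any such source-relay gains. By Lemma~\ref{lem:cut}, they determine the expected listening fraction $t_k$ for each relayed entry of the list. By the choice of $b$, there are $a,c$ with $J(a,b,c)<V(r')+\delta$ such that every $m_k$ fails with $t_k$ at rate $r'$. With conditional probability at least $2^{-\Lambda}\rho^{-J(a,c)}$, the remaining levels exceed $(a,c)$ by at most $\eps$. On that event each relayed entry has $\phi\le r'+\eps\le r-\eps$, and each parallel entry has a link with $p_e>0$ and level at most $r'p_e+\eps\le rp_e-\eps$. Lemma~\ref{lem:cut} applies whichever index is sent. Therefore, for large $\rho$,
\[
P_e(\rho)\ge\frac\eps{2r}\,4^{-\Lambda}\rho^{-V(r')-\delta}.
\]
Letting $\delta\to0$ and $r'\to r$ completes the proof.\hfill$\square$

\section{Optimal Listening Fractions for the Shared Relay Channel}\label{app:pair}

We prove Lemma~\ref{lem:pair}. Costs are given in units of $1-r$, so a state costs $(1+x)+(1-y)+(1-z)$.

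\emph{The case $r\ge1/2$.} For (a), take $\theta=1$. By~\eqref{eq:theta}, failure implies $x>0$ and $\min(y,z)<x$. The cost is then at least $1+x+(1-x)^+=2+(x-1)^+$. This is at least $2$, and at least $2+(u-1)^+$ when $x>u$. Part (b) follows from~\eqref{eq:psi}, because that cost is approached with $y=1$ and $\inf_{u<x\le w}\psi(x)=(u-1)^+$.

\emph{The case $r<1/2$.} Write $\lambda=\lambda_q$. Define $x_0,\dots,x_q\in(\lambda,1-\lambda)$ by
\[
\frac{x_j-\lambda}{1-\lambda-x_j}=\Big(\frac\lambda{1-\lambda}\Big)^j\frac{w-\lambda}{1-\lambda-w}.
\]
By~\eqref{eq:root}, $w=x_0>x_1>\dots>x_q=u$. If $x'=\lambda(1-\lambda)/(1-x)$, then
\[
x'-\lambda=\frac{\lambda(x-\lambda)}{1-x},\qquad 1-\lambda-x'=\frac{(1-\lambda)(1-\lambda-x)}{1-x}.
\]
So the map $x\mapsto x'$ sends $x_{j-1}$ to $x_j$, which means that
\begin{equation}\label{eq:equal}
x_j(1-x_{j-1})=L_q,\qquad j=1,\dots,q .
\end{equation}

For (a), take $\theta_j=x_{j-1}/y$ for $j=1,\dots,q$ if $y>0$, and any fractions if $y\le0$. Suppose that all of them fail, so that $0<x\le w$. Let $j\le q$ be the largest index with $x\le x_{j-1}$. If $y>0$, the first condition in~\eqref{eq:theta} holds for $\theta_j$, so the second is violated. Hence $y^+z^+<xx_{j-1}$, and this is also true if $y\le0$. By~\eqref{eq:yz}, the cost is at least
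\[
1+x+1-xx_{j-1}=2+x(1-x_{j-1})\ge2 .
\]
If the pair is weak, then $x>u=x_q$, so $x>x_j$ by the choice of $j$. By~\eqref{eq:equal} the cost is then at least $2+L_q$.

For (b) we have $y=1$. Take a small $\eps>0$ and consider $q+1$ states. State $0$ has $x=x_0$ and $z=1$, and costs $1+w<2$. State $j$, for $1\le j\le q$, has $x=x_j$ and $z=x_jx_{j-1}-\eps$, and costs $2+L_q+\eps$ by~\eqref{eq:equal}. By~\eqref{eq:theta}, avoiding failure requires $\theta\ge x_0$ in state $0$, and $x_j\le\theta<x_{j-1}$ in state $j$. These $q+1$ ranges are disjoint. Since there are only $q$ fractions, all of them fail in one of the states. That state has $a\le r/n$. If equality holds, lower $a$ slightly. This makes the pair weak, preserves failure, and changes the cost by an arbitrarily small amount.\hfill$\square$

\end{document}
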